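\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ev}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Roots of the derivative: a convergent expansion]
{Roots of the derivative of characteristic polynomials: a convergent expansion at the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q(s)$ be the limiting density of $N(1-|z'|)$, where $z'$ is a root of the derivative of the characteristic polynomial of a random $N\times N$ unitary matrix. We prove that $Q$ is given by a power series in $\sqrt s$ which converges for $s<1$, diverges for $s>1$, and whose analytic continuation equals $Q$ up to $s=2$. The series accounts for all the roots, and it corrects the second coefficient found by Due\~nez, Farmer, Froehlich, Hughes, Mezzadri and Phan. We also show that the positive $s$ at which $Q$ fails to be real analytic are exactly the even integers.
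\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Speiser \cite{Sp}, the Riemann Hypothesis holds if and only if $\zeta'$ has no non-real zeros to the left of the critical line. Levinson and Montgomery \cite{LM} made this relation quantitative, and the zeros of $\zeta'$ just to the right of the line are a source of loss in Levinson's method. One would therefore like to know how these zeros are distributed at distance about $1/\log T$ from the line.

Mezzadri \cite{Mez} proposed to model them by the roots of $\Lambda'(z)$ at distance about $1/N$ from the unit circle, where $\Lambda$ is the characteristic polynomial of a Haar distributed matrix in $\mathrm U(N)$. Due\~nez, Farmer, Froehlich, Hughes, Mezzadri and Phan \cite{D} computed two terms of the density of those roots which come from a close pair of eigenvalues. In this paper we find the complete expansion of the density of all the roots, prove that it converges, and determine its radius of convergence. We also locate all the singularities of the density on the positive axis.

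\section{The roots of $\Lambda'(z)$}

Let $Q(s;N)$ be the probability density of $N(1-|z'|)$, for $z'$ a uniformly chosen root of $\Lambda'$, and let $Q(s)$ be its limit as $N\to\infty$. Mezzadri \cite{Mez} found the tail $1/s^2$ and conjectured that $Q(s)\sim\frac4{3\pi}s^{1/2}$ as $s\to0$. The main theorem of \cite{D} states that the roots arising from closely spaced eigenvalues contribute
\begin{equation}\label{eq:old}
\frac4{3\pi}s^{1/2}-\frac{82}{45\pi}s^{3/2}+O(s^{5/2}).
\end{equation}
The remaining roots are treated there by appeal to an argument of Farmer and Ki \cite{FK}, which leads to $Q(s)=\frac4{3\pi}s^{1/2}+O(s)$. The same paper observed numerically that $Q$ is bimodal. Farmer \cite{F} has since suggested a source for the second mode.

Later work has approached $Q$ through moments of $\Lambda'$ and Jensen's formula. Simm and Wei \cite{SW} recovered in this way the density at a fixed distance from the circle, and Alvarez, Conrey, Rubinstein and Snaith \cite{ACRS} treated $N=2$. At distance $1/N$ the even integer moments are known \cite{SW,GMS}, but they have not yielded the density; see the discussion in \cite{Sn}.

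\section{Statement of results}

Write $\Ev=\{0,2,4,\dots\}$. We will see that the limit $Q(s)$ exists for every positive $s\notin\Ev$.

\begin{theorem}\label{thm:main}
The function $\ep\mapsto Q(\ep^2)$, $0<\ep<\sqrt2$, extends holomorphically to
\[
\Omega=\C\setminus\big((-\infty,-1]\cup[\sqrt2,\infty)\big),
\]
and $\ep=-1$ is a singular point of the extension. Thus
\[
Q(s)=\sum_{n\ge1}q_ns^{n/2}\qquad(0<s<1),
\]
and the series diverges for $s>1$. It begins
\begin{equation}\label{eq:new}
Q(s)=\frac4{3\pi}s^{1/2}-\frac{14}{15\pi}s^{3/2}+\frac{239}{560\pi}s^{5/2}+O(s^{7/2}).
\end{equation}
\end{theorem}

Equation \eqref{eq:formal} below gives each $q_n$ as a finite sum of explicit integrals. Although $q_2=q_4=q_6=0$, infinitely many integer powers of $s$ occur. Otherwise the even part of the extension would be a polynomial, and regularity at $\ep=1$ would imply regularity at $\ep=-1$.

By Theorem~\ref{thm:main}, continuing the expansion along the positive axis gives $Q$ on all of $(0,2)$. This range cannot be enlarged.

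\begin{theorem}\label{thm:even}
The density $Q$ is real analytic on $(0,\infty)\setminus\Ev$. For each integer $j\ge1$, no function analytic near $2j$ agrees with $Q$ on both sides of $2j$.
\end{theorem}

We do not prove that $Q$ is bimodal, and we make no claim about $\zeta'$ itself.

Both theorems come from a series $Q=\sum_kT_k$, derived in Section~\ref{sec:exp}. The term $T_k$ is an integral over configurations of $k$ unit vectors, and the even integers appear when the vectors are collinear, as in the theory of planar random walks \cite{BSWZ}. We continue the terms by moving their cycles of integration; see \cite{Ph} for this classical technique. To prove that the sum is singular at a point, we show that exactly one term is singular there. A similar strategy is used by Tracy and Widom \cite{TW} for a sum of Toeplitz determinants.

\section{Comparison with the small-gap calculation}

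The second coefficients in \eqref{eq:old} and \eqref{eq:new} differ because of a sign. In the notation of \cite{D}, that coefficient is
\[
-\frac1\pi\Big(\frac{32}{45}+\frac{160}3\langle B_2\rangle\Big),\qquad
\langle B_2\rangle=\frac18\big(\langle A_0^3\rangle+2\langle A_0A_1\rangle\big),
\]
where $A_1=N^{-2}\sum_n(1-e^{it_n})^{-2}$. The averages are evaluated in Section~5.3 of \cite{D}, but there $A_j$ carries an extra factor $(-1)^j$. This gives $\langle B_2\rangle=\frac18(\frac1{10}+\frac2{30})=\frac1{48}$. With the original sign one gets $\frac18(\frac1{10}-\frac2{30})=\frac1{240}$, and the coefficient becomes $-14/(15\pi)$. Our proof does not use this calculation, so it provides an independent check of \eqref{eq:new}.

\section{Expansion for the density}\label{sec:exp}

\subsection{The terms of the expansion}
For $\phi\in(\C/2\pi\mathbb Z)^k$ put $\zeta_l=e^{i\phi_l}$ and
\[
A(\phi)=\sum_l(1-\cos\phi_l),\qquad B(\phi)=\sum_l\sin\phi_l .
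\]
We write $\one=(1,\dots,1)$, $\Delta$ for the Vandermonde product, and $\|\cdot\|$ for the Euclidean norm, taking $|\Re\phi_l|\le\pi$. The gradient of $A$ is the vector $\sin\phi$. The numbers $|1\pm\cos\phi_l|$ have product $|\sin\phi_l|^2$, and the larger is at least $1$. Hence
\begin{equation}\label{eq:grad}
\|\sin\phi\|^2\ge\dist(A(\phi),\Ev).
\end{equation}

Take further variables $\omega_l=e^{i\psi_l}$, $1\le l\le k$, and write $[h]=\sum_l(h(\zeta_l)-h(\omega_l))$. Set
\[
X=[\zeta],\qquad W=[(\zeta-1)^2],\qquad \widetilde W=[(\zeta^{-1}-1)^2],
\]
\[
\G_k=\frac{W\widetilde W\,\zeta_1\cdots\zeta_k}{k!^2(2\pi)^k}
\det\Big(\frac1{\zeta_l-\omega_n}\Big)^2\exp\Big(2s\Big[\frac1{\zeta-1}\Big]\Big).
\]
For complex $s\notin\Ev$, let
\[
Z_s=\Big\{\phi:\ A(\phi)=s,\quad \zeta_l\ne1\text{ for all }l,\quad \sum\zeta_l\ne k\Big\}.
\]
A compact $(k-1)$-cycle $\Sigma$ in $Z_s$ can be moved, for $\omega$ near $\one$, to a nearby cycle $\Sigma_\omega$ in the level set $A(\phi)=s+A(\psi)$. Define
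\begin{equation}\label{eq:T}
T_k(s;\Sigma)=-\frac1{2s^2}\Res_{\omega=\one}\int_{\Sigma_\omega}\frac{\G_k}{X}\,\frac{d\phi}{dA}.
\end{equation}
Here $d\phi/dA$ is the Leray form, and $\Res$ is the integral against $\prod d\omega_l/2\pi i$ over small circles. This depends only on the homology class of $\Sigma$. It is holomorphic in $s$ when $\Sigma$ varies continuously with $s$.

Our cycles arise as follows. Let $M$ be a compact manifold cut out of real $\phi$-space by real analytic equations with independent differentials. Call a tangent field $V$ on $M$ \emph{admissible} if $V_l>0$ wherever $\phi_l=0$. Move $M$ a short distance in the direction $iV$, inside the complex solution set of the same equations. The resulting \emph{push-off} $M^+$ misses the hyperplanes $\phi_l=0$. Its class does not depend on $V$, because the admissible fields form a convex set.

For real $s>0$ not in $\Ev$, let $M_s$ be the real level set $A=s$, oriented so that $d\phi/dA$ is positive. The field $\one-B\sin\phi/\|\sin\phi\|^2$ is admissible on it. Since $\Re\sum\zeta_l=k-s$ on $M_s$, we have $M_s^+\subset Z_s$. Put $T_k(s)=T_k(s;M_s^+)$.

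\begin{proposition}\label{prop:exp}
If $s>0$ and $s\notin\Ev$, then $\displaystyle\lim_{N\to\infty}Q(s;N)=\sum_{k\ge1}T_k(s)$.
\end{proposition}

\subsection{An identity for finite $N$}
We may take $\Lambda(z)=\prod_{n\le N}(1-zu_n)$, where the $u_n$ are the eigenvalues. Let $r=1-s/N>0$, and let $\iota(u)=(r-u)/(1-ru)$, an involution which preserves the unit circle. The next identity is a relative of the Geronimo--Case--Borodin--Okounkov formula \cite{GC,BO}. For exponential $\Phi$ it is essentially the Toeplitz case of an identity in Liu and Tripathi \cite{LT}; see also \cite{Pe}.

\begin{lemma}\label{lem:toep}
Let $h$ be a vector of Laurent polynomials, and let $\Phi$ be holomorphic in a sufficiently large polydisc. Then
\begin{multline*}
\E\,\Phi\Big(\sum_{n}h(\iota(u_n))\Big)=\sum_{k=0}^N\frac1{k!^2}\oint\!\!\oint\Phi\big(Nh(r)+[h]\big)\\
\times\det\Big(\frac1{\zeta_l-\omega_n}\Big)^2\prod_{l=1}^k\frac{\iota(\zeta_l)^N}{\iota(\omega_l)^N}\frac{d\zeta_l}{2\pi i}\frac{d\omega_l}{2\pi i}.
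\end{multline*}
Each $\zeta_l$ runs over a circle about $0$, and each $\omega_l$ over a circle about $r$. The two circles bound disjoint discs and may depend on $k$.
\end{lemma}

\begin{proof}
It suffices to treat scalar $h$ and $\Phi=\exp$. Differentiation in the coefficients of $h$ then gives polynomials $\Phi$, and hence power series. With $f=e^{h\circ\iota}$, the left side is the determinant with entries $\oint_{|u|=1}f(u)u^{b-a-1}\,du/2\pi i$, $0\le a,b<N$.

Split the contour into circles about $0$ and about $r$. The first gives a triangular matrix $L$, with determinant $f(0)^N$ and with $(L^{-1})_{ba}=\oint_0w^{a-b-1}f(w)^{-1}dw/2\pi i$. Our determinant is therefore $f(0)^N\det(I+K)$, where $K$ acts on the circle about $r$ with measure $f(u)\,du/2\pi i$, and
\[
K(u,u')=\sum_{a,b}u^b(L^{-1})_{ba}u'^{-a-1}=\oint_0\frac{(u/w)^N}{(u-w)(u'-w)f(w)}\frac{dw}{2\pi i}.
\]
In the last step we summed two geometric series and dropped the terms which are regular at $w=0$. Expand the Fredholm determinant, apply Andr\'eief's identity, and substitute $u=\iota(\zeta)$, $w=\iota(\omega)$. The squared Cauchy determinant times the differentials is invariant under M\"obius maps, and the lemma follows.
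\end{proof}

\subsection{Proof of Proposition~\ref{prop:exp}}
In this proof $X,\widetilde X,W,\widetilde W$ denote the linear statistics in Lemma~\ref{lem:toep} for $h=\zeta-r$, $\zeta^{-1}-r$, $(\zeta-r)^2$, $(\zeta^{-1}-r)^2$. We use the same letters for the corresponding quantities $Nh(r)+[h]$. Put $F=(X+\widetilde X)/2$.

\emph{Step 1: the Kac--Rice formula.}
On the eigenvalue torus,
\[
X=(1-r^2)\frac{\Lambda'}{\Lambda}(r),\qquad W=-(1-r^2)^2\Big(\frac{\Lambda'}{\Lambda}\Big)'(r),\qquad F=\Re X .
\]
At a critical point of $X$ or $F$, the points $\iota(u_n)$ lie on a line through $0$. It follows that $0$ is a regular value of both maps, since $s\notin\Ev$. The Kac--Rice formula and rotation invariance give
\[
Q(s;N)=\frac{2\pi r}{N(N-1)(1-r^2)^2}\,\E\big(|W|^2\delta(F)\delta(\Im X)\big).
\]
The prefactor tends to $\pi/2s^2$. Conjugating the eigenvalues changes the sign of $\Im X$, so the expectation equals
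\begin{equation}\label{eq:tau}
\frac1\pi\lim_{\tau\downarrow0}\E\,\frac{W\widetilde W\delta(F)}{\tau-X}.
\end{equation}
For large $\tau$, apply Lemma~\ref{lem:toep} with $\delta(F)$ replaced by $\sqrt{p/\pi}\,e^{-pF^2}$. We will let $p\to\infty$.

\emph{Step 2: deformation of the contours.}
Take $\eta$ small in terms of $s$, and then $N$ large in terms of $\eta$. Implied constants in this step depend only on $s$. In the $k$th term use the circles $|\zeta_l|=e^{-\eta_k}$ and $|\omega_l-r|=\eta^2/k$, where $\eta_k=\eta k^{-3/4}$. In that term
\[
F=s'-A(\phi),\qquad s'=\tfrac N2(r^{-1}-r)+A(\psi)=s+O(\eta^2).
\]
In particular the term $k=0$ disappears as $p\to\infty$.

For real $\phi$ we have $B^2\le2kA$, and so
\[
A(\phi+i\eta_k\one)=k-(k-A)\cosh\eta_k+iB\sinh\eta_k=A+O\big(\eta(1+\sqrt A)\big).
\]
Let $2d=\dist(s,\Ev)$. On the shell $|A(\phi)-s|\le d$, the norm $\|\phi\|$ is bounded and $\|\sin\phi\|^2\ge d$. By the implicit function theorem there is a smooth $t=t(\phi,\omega)=O(\eta)$ on the shell such that
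\[
\tilde\phi=\phi+i\eta_k\one+t\sin\phi\quad\text{satisfies}\quad s'-A(\tilde\phi)=s-A(\phi).
\]
Multiply $t$ by a cutoff which is supported in the shell and equals $1$ for $|A-s|\le d/2$, and deform the contour to $\tilde\phi$. The number $\phi_l+t\sin\phi_l$ lies in a thin double sector about the real axis. So $|\zeta_l-1|\gg\eta_k$ throughout the deformation, and the poles $\zeta_l=\omega_n$ and $\zeta_l=1/r$ are not met.

On the new contour $F=s-A(\phi)$ is real where $|A(\phi)-s|\le d/2$. Elsewhere $\Re F^2$ is bounded below by a positive constant. As $p\to\infty$, the $k$th term therefore tends to an integral of the Leray form over the image $\Sigma_k$ of $M_s$ under $\phi\mapsto\tilde\phi$.

On $\Sigma_k$ we have $\|\tilde\phi-\phi\|=O(\eta)$, whence
\begin{equation}\label{eq:B}
B(\tilde\phi)=B(\phi)+\sum_l(\tilde\phi_l-\phi_l)+O(\eta)=(1+t)B(\phi)+i\eta k^{1/4}+O(\eta).
\end{equation}
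Also $X=-s+iB(\tilde\phi)+O(\eta^2+k/N)$, and $k/N\le N^{-1/4}k^{1/4}$. Since $B(\phi)$ is real,
\[
\Re\frac{\tau-X}{1+t}\ge\frac s4\qquad\text{for all }\tau\ge0,\ k\le N.
\]
Our formula for the expectation in \eqref{eq:tau} thus continues analytically to all $\tau>0$, and we may let $\tau\to0$ in each term.

\emph{Step 3: the limit $N\to\infty$.}
Constants may now depend on $\eta$. Let $a=\min|\zeta_l-1|\ge ck^{-3/4}$ and $b=\max|\omega_l-1|\le\min(C/k,a/2)$. Cauchy's product formula, with $|\zeta_l-\zeta_n|\le2|\zeta_l-1||\zeta_n-1|/a$, gives
\[
\Big|\det\Big(\frac1{\zeta_l-\omega_n}\Big)\Big|\le2^{k^2}a^{-k}(4b/a)^{k(k-1)/2}.
\]
From the identities
\[
\iota(\zeta)=1-\frac sN\,\frac{1+\zeta}{1-r\zeta},\qquad \frac1{\iota(\omega)}=1+\frac sN\,\frac{1+\omega}{r-\omega}
\]
we get $|\iota(\zeta_l)/\iota(\omega_l)|^N\le e^{Ck}$. The factors $W$, $\widetilde W$, $1/X$ and the norm of the Leray form are $O(k)$. The set $M_s$ meets each coordinate circle at most twice, and $\phi\mapsto\tilde\phi$ has bounded derivative, so $\Sigma_k$ has volume at most $C^k$. Altogether the $k$th term is at most
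\begin{equation}\label{eq:bound}
C^{k^2}k^{-k^2/4},
\end{equation}
uniformly in $N$. We may therefore pass to the limit term by term, using $\iota(\zeta)^N\to\exp(s+2s/(\zeta-1))$. At $\omega=\one$ the limiting cycle is a push-off of $M_s$, as one sees by decreasing $\eta$. The limit is thus $\sum T_k(s)$.\qed

\section{Proof of Theorem~\ref{thm:main}}

Put $\T_k(\ep)=T_k(\ep^2)$ for $0<\ep<\sqrt2$. By Lemma~\ref{lem:fixed} of the Appendix, $\T_k$ continues to the upper and lower half-planes. It remains to study it at $0$ and on the negative axis. Throughout, $s=\ep^2$.

\subsection{Behavior at the origin}
Substitute $\phi=\ep v$, $\omega_l=1+\ep c_l$ and $X=i\ep Y$. The equation $\ep^{-2}(A(\phi)-A(\psi))=1$ of the level set and the function $Y$ are holomorphic at $\ep=0$. At $\ep=0$, $c=0$ they reduce to $\sum v_l^2=2$ and $Y=\sum v_l$. The whole integrand in \eqref{eq:T} takes the form
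\begin{equation}\label{eq:scaled}
\ep^{-3}\Delta(c)^2e^{-2\ep\sum1/c_l}\;\frac{U(\ep,c,v)}{Y},
\end{equation}
where $U$ is holomorphic for small $\ep,c$, as long as $v$ stays in a compact set on which no $v_l$ vanishes.

Let $S$ be the real sphere $\sum v_l^2=2$, and $P$ its equator $\sum v_l=0$. Consider the fields $V_l=1+av_l+bv_l^2$. The linear part of the map $(a,b)\mapsto(\sum v_lV_l,\sum V_l)$ has determinant $4$ on $P$. So there are admissible fields on $S$ for which $\sum V_l$ is positive on $P$, and others for which it is negative, and there are admissible fields on $P$ itself. We obtain two push-offs of $S$, passing above and below the pole $Y=0$, and a push-off $P^+$ inside $Y=0$.

These compact cycles persist for small complex $\ep$ and $c$. Let $\T_k^+$ and $\T_k^-$ be \eqref{eq:T} taken over the first two, and let
\[
H_k(\ep)=\frac\pi{2s^2}\Res_{\omega=\one}\int_{P^+}\G_k\,\frac{d\phi}{dA\wedge dB}.
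\]
The difference of the two push-offs of $S$ is a tube about $P^+$. Since $\frac i{y+i0}-\frac i{y-i0}=2\pi\delta(y)$, the residue theorem gives
\begin{equation}\label{eq:jump}
\T_k^+-\T_k^-=2H_k .
\end{equation}
Note that $H_1=0$, because $P$ is then empty. The factor $\Delta(c)^2$ has degree $k(k-1)$, so a nonzero residue in \eqref{eq:scaled} requires at least $k^2$ factors $\ep/c_l$. Hence
\begin{equation}\label{eq:order}
\ep^{3-k^2}\T_k^\pm\ \text{ and }\ \ep^{3-k^2}H_k\ \text{ are holomorphic at }\ep=0 .
\end{equation}

For real $\ep$ and $c=0$, we have $\Im Y=\ep$ on the real level set. If $\ep>0$ is small, the upper cycle can therefore be shrunk towards the real level set without meeting $Y=0$. This shows that $\T_k=\T_k^+$. If $\ep<0$ is small, the same is true of the lower cycle. The push-off of the real level set, in the coordinates $v$, makes sense for all $-\sqrt2<\ep<0$. So $\T_k^-$ continues analytically along that interval.

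\subsection{The negative axis}
Let $k\ge2$. We claim that $H_k$ continues along
\begin{equation}\label{eq:range}
-\sqrt{2-2/k}<\ep<0 .
\end{equation}
At $\omega=\one$ its cycle lies in the variety $\sum\zeta_l=k$, $\sum\zeta_l^{-1}=k-2s$. So does
\[
P_s=\Big\{\kappa\xi:\ |\xi_1|=\dots=|\xi_k|=1,\ \sum\xi_l=k/\kappa\Big\},\qquad \kappa=(1-2s/k)^{-1/2}.
\]
In the range \eqref{eq:range} we have $k-2<k/\kappa<k$, so the $\xi_l$ are not collinear. Thus $P_s$ is a smooth family of cycles on which $dA\wedge dB\ne0$. It misses $\zeta_l=1$ because $\kappa>1$.

It remains to identify $P_s$ with $P^+$ for small $\ep<0$. In the coordinates $v$, the cycle $P_s$ tends to $P$, and $\Im v_l=-(\log\kappa)/\ep>0$ on it. Linear interpolation between $P_s$ and $P^+$ therefore keeps every $v_l$ nonzero. The two equations can be restored along the way by a map $v_l\mapsto v_l(1+a+bv_l)$ with small $a,b$, which also keeps every $v_l$ nonzero. This proves the claim.

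By \eqref{eq:jump}, each $\ep^3\T_k$ is now holomorphic in $\Omega$. Moreover, $\T_k$ for $k\ne2$ and $\T_2-2H_2$ are regular at $\ep=-1$. By Lemma~\ref{lem:large}, the series $\sum\ep^3\T_k$ converges locally uniformly in $\Omega\setminus\{0\}$, and hence in $\Omega$ by the maximum principle. By the same lemma, its tail converges uniformly near $-1$. We conclude that
\begin{equation}\label{eq:concl}
\begin{gathered}
\ep^3Q(\ep^2)\text{ extends holomorphically to }\Omega,\\
Q(\ep^2)-2H_2(\ep)\text{ is regular at }\ep=-1 .
\end{gathered}
\end{equation}

\subsection{A formula for the coefficients}
We show that
\begin{equation}\label{eq:formal}
Q(\ep^2)=\sum_{k\ge2}H_k(\ep)\qquad\text{as formal series in }\ep .
\end{equation}
By \eqref{eq:order}, this also shows that there is no pole at $0$ and no constant term. By \eqref{eq:jump}, it is enough to prove that $\sum\T_k^+=-\sum\T_k^-$ formally.

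In \eqref{eq:scaled} replace $1/Y$ by $1/(Y-\lambda)$, and integrate over a push-off of $S$ so short that $Y\neq\lambda$ on it. Let $C_n(\lambda)$ be the coefficient of $\ep^n$ in the sum over $k$. Only $k^2\le n+3$ contribute, so $C_n$ is holomorphic off a real segment. The limits $C_n(-i0)$ and $C_n(+i0)$ are the $n$th coefficients of $\sum\T_k^+$ and $\sum\T_k^-$. It suffices to show that $C_n$ is odd.

The coefficient of $\lambda^{-m-1}$ at infinity is obtained by replacing $1/Y$ with $-Y^m$. The resulting series over $k$, multiplied by $\ep^3$, converges locally uniformly in $\Omega$ for the same reasons as before. Apply Steps 2 and 3 of the proof of Proposition~\ref{prop:exp} with $X^m$ in place of $1/(\tau-X)$. They show that for $0<\ep<\sqrt2$ the sum is a multiple of $\lim_N\E(|W|^2X^m\delta(F))$. For odd $m$ this expectation vanishes, by conjugation of the eigenvalues. So $C_n$ is odd, and \eqref{eq:formal} is proved.

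\subsection{Calculation of $H_2$ and $H_3$}
Let $k=2$ and $\omega_l=1-2sy_l$. Put $\alpha=y_1+y_2$, $\gamma=(y_1-y_2)^2$, and
\[
a=1-s\alpha,\quad b=a^2-s^2\gamma,\quad g=\frac{b^2}{a-sb},\quad h=\frac{4a}b-2-\frac1a-2s .
\]
The cycle consists of the two solutions of $[\zeta]=0$, $[\zeta^{-1}]=-2s$. They are given by $\zeta_1+\zeta_2=2a$ and $\zeta_1\zeta_2=b+sg=ag/b$. At these points
\begin{gather*}
\prod_{l,n}(\zeta_l-\omega_n)=s^2g^2,\qquad(\zeta_1-\zeta_2)^2=-4s(g-s\gamma),\\
W=-2sg,\qquad\widetilde W=-2sh .
\end{gather*}
The Jacobian of $(A,B)$, with its orientation, is $2\ep b\sqrt{g-s\gamma}/g$. Substituting, we find
\begin{equation}\label{eq:H2}
H_2=\frac{4\ep}{3\pi}\langle\Psi\rangle,\qquad
\Psi=\frac{ah\sqrt{g-s\gamma}}{b^2g}\exp\Big(\frac{-4s\alpha}{g+s(\alpha^2-\gamma)}\Big),
\end{equation}
where $\langle f\rangle=-6\Res_{y=0}\gamma\,e^{1/y_1+1/y_2}f$. Expansion in $s$ gives
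\begin{multline*}
\Psi=1+\frac s2(7\alpha-5-\gamma)\\
+\frac{s^2}8\big(32\alpha^3-41\alpha^2+14\alpha+7+70\gamma-58\alpha\gamma-\gamma^2\big)+O(s^3).
\end{multline*}
From $\Res y^ne^{1/y}=1/(n+1)!$ we obtain
\[
\begin{array}{c|ccccccc}
f&1&\alpha&\alpha^2&\alpha^3&\gamma&\alpha\gamma&\gamma^2\\ \hline
\langle f\rangle&1&1/2&7/30&1/10&-1/10&-1/30&1/168
\end{array}
\]
and so $\langle\Psi\rangle=1-\frac7{10}s+\frac{717}{2240}s^2+O(s^3)$.

The coefficient of $\ep^6$ in $H_3$ is a multiple of the integral of $\Delta(v)^2/(v_1v_2v_3)^6$ over $P^+$. Parametrize the equator by $v_l=\frac2{\sqrt3}\cos(\vartheta+2\pi l/3)$. The form to be integrated is then a multiple of
\[
\frac{\sin^23\vartheta}{\cos^63\vartheta}\,d\vartheta=d\Big(\frac{\tan^33\vartheta}9+\frac{\tan^53\vartheta}{15}\Big),
\]
so the coefficient is zero. By \eqref{eq:order} and \eqref{eq:formal}, $Q(\ep^2)=H_2(\ep)+O(\ep^7)$. This proves \eqref{eq:new}.

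Finally, $g=1/(1-s)$ at $y=0$. So \eqref{eq:H2} continues along every path avoiding $s=1$, and it changes sign when $s$ goes once around $1$. Since $H_2$ is not identically zero, it is singular at $\ep=-1$. By \eqref{eq:concl}, so is $Q(\ep^2)$.\qed

\section{Proof of Theorem~\ref{thm:even}}

Each $T_k$ is real analytic on $(0,\infty)\setminus\Ev$, so the first assertion follows from Proposition~\ref{prop:exp} and Lemma~\ref{lem:large}.

Fix $j\ge1$ and write $s=2j+\sigma$. By Lemma~\ref{lem:fixed}, the restrictions of $T_k$ to $(2j-2,2j)$ and to $(2j,2j+2)$ both continue to $\Im s>0$. Let $D_k$ be their difference, and put $s_k=2j-2j^2/k$.

\begin{proposition}\label{prop:D}
There is $\sigma_0>0$ such that every $D_k$ extends holomorphically across $(2j-\sigma_0,2j)\setminus\{s_k\}$. If $k$ is large and even, then $D_k$ is singular at $s_k$.
\end{proposition}

This implies the theorem. Indeed, if $Q$ were analytic at $2j$, then $\sum D_k$ would vanish in the upper half-plane, where it converges locally uniformly by Lemma~\ref{lem:large}. Take $m$ large and even. By the proposition and Lemma~\ref{lem:large}, the sum $\sum_{k\ne m}D_k$ is regular at $s_m$. Then so is $D_m$, a contradiction.

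We prove the proposition in the next three subsections. Constants may depend on $j$.

\subsection{The vanishing sphere}
If $k<j$ then $D_k=0$. Otherwise the critical points of $A$ at level $2j$ are the $\binom kj$ permutations of $(\pi,\dots,\pi,0,\dots,0)$. Near this point use the coordinates
\[
x_l=2i\cos(\phi_l/2)\quad(l\le j),\qquad x_l=2\sin(\phi_l/2)\quad(l>j),
\]
and write $x=(x',x'')$ accordingly. The level set is $x\cdot x=2\sigma$, and real $\phi$ corresponds to imaginary $x'$ and real $x''$. We claim that, for small $\sigma>0$,
\begin{equation}\label{eq:PL}
D_k(s)=\pm\binom kjT_k(s;S_\sigma^+),
\end{equation}
where $S_\sigma^+$ is the real sphere $x\cdot x=2\sigma$, pushed off the hyperplanes $x_l=0$, $l>j$.

Outside small neighborhoods of the critical points, the cycles $M_s^+$ form a smooth family through $\sigma=0$, which extends to small complex $\sigma$. Inside the neighborhood, for $\sigma<0$, the cycle is
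\[
x'=i\sqrt{x''\cdot x''-2\sigma}\;\chi,\qquad\chi\in S^{j-1},
\]
where $x''$ runs over a push-off of a real ball. Choose this push-off so that it preserves $x''\cdot x''$, except where that quantity is much smaller than $|\sigma|$. The same formula then gives a continuous family of cycles as $\sigma$ describes an upper semicircle. The pole $X=0$ is not met, since $\Re X$ stays near $-2j$. When $\sigma$ becomes positive, the part with $x''\cdot x''\ge2\sigma$ belongs to $M_s^+$, and the rest is $S_\sigma^+$. This proves \eqref{eq:PL}.

Dilating $S_\sigma^+$ by complex factors shows that each $D_k$ continues to all sufficiently small $\sigma<0$. So it suffices to prove the proposition for large $k$.

\subsection{An explicit cycle}
Let $k$ be large, and let $\xi$ be a real unit vector with $\sum_{l>j}\xi_l=0$. Write $\xi_*=\sum_{l\le j}\xi_l$. For small complex $\rho$ put
\[
\phi_l^0=\pi+i\rho t\xi_l\quad(l\le j),\qquad\phi_l^0=\rho(t\xi_l+t'/k)\quad(l>j),
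\]
and impose $A(\phi^0)=2j+\rho^2/2$ and $B(\phi^0)=0$. Uniformly in $k$, these equations read
\[
t^2+(k-j)t'^2/k^2=1+O(\rho^2),\qquad(1-j/k)t'=it\xi_*+O(\rho^2).
\]
They have a solution, holomorphic in $\rho$, with $t=1+O(1/k+|\rho|^2)$ and $t'=O(1)$. At $\rho=0$, $t$ is real and positive.

Let $\lambda$ run over the upper unit semicircle from $-1$ to $1$. With $R_0=k-2j$, define
\begin{gather*}
y=\sqrt{\sigma(2R_0-\sigma)},\qquad R=\sqrt{R_0^2-y^2(1-\lambda^2)},\\
\rho^2=2(R_0-R),\qquad\sin\vartheta=\lambda y/R,
\end{gather*}
where $R$ is near $R_0$ and $\vartheta$ is near $0$. The point $\phi=\phi^0+\vartheta\one$ satisfies $\sum\zeta_l^{\pm1}=Re^{\pm i\vartheta}$, so that $A(\phi)=s$ and $B(\phi)=\lambda y$. As $(\lambda,\xi)$ varies, it describes a $(k-1)$-sphere $\Gamma_\sigma$. Up to sign,
\[
\frac\vartheta\rho=\frac{\lambda}{\sqrt{R_0(1-\lambda^2)}}\big(1+O(|\sigma|/k)\big).
\]
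The quantity $\lambda/\sqrt{1-\lambda^2}$ has modulus at least $2^{-1/2}$ and argument in $[\pi/4,3\pi/4]$. On the other hand, $t\xi_l$ lies in a thin double sector about the real axis, and $t'/k=O(1/k)$. Hence no $\phi_l$ vanishes on $\Gamma_\sigma$. This holds for $0<|\sigma|<\sigma_0$, with $\sigma_0$ independent of $k$.

Next we identify $\Gamma_\sigma$ with $S_\sigma^+$. As $\sigma\downarrow0$, the point $x/\sqrt{2\sigma}$ on $\Gamma_\sigma$ tends to $\lambda e+\sqrt{1-\lambda^2}f$. Here $e$ and $f$ are the multiples of
\[
(-i\one',\one'')\quad\text{and}\quad\Big(\xi',\ \xi''+\frac{i\xi_*}{k-j}\one''\Big)
\]
with $e\cdot e=f\cdot f=1$. Replace $i$ by $iu$ in both vectors and let $u$ decrease from $1$ to $0$. The vectors remain orthogonal, and by the estimate just given no coordinate of $x''$ vanishes. Then flatten the semicircle towards $[-1,1]$. The result is the push-off of the real sphere along the admissible field $e-(e\cdot x)x$. So we may use $\Gamma_\sigma$ in \eqref{eq:PL}.

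At $\omega=\one$ we have $X=-s+i\lambda y$ on $\Gamma_\sigma$, which vanishes only at $\lambda_0=-is/y$. For $\Im\sigma\ge0$, this point lies in the open lower half-plane unless $\sigma<0$, in which case it is real and negative. It therefore meets the semicircle only if $\lambda_0=-1$. That means $y^2=-s^2$, or $s=s_k$. This proves the first assertion of Proposition~\ref{prop:D}.

\subsection{The singularity at $s_k$}
Let $k$ be large and even, and write $\omega_l=1+c_l$ and $z=s-s_k$. For $c\ne0$, replace $\sigma$ by $\sigma+A(\psi)$ in the construction above. The pole is then at $\lambda_0=(B(\psi)-is)/y$.

Integrate first over $\xi$. As $\rho\to0$, the form $d\phi/(dA\wedge dB)$ contributes $\rho^{k-3}$, and $\Delta(\zeta)^2$ contributes $\rho^{j(j-1)+(k-j)(k-j-1)}$. The remaining factor is holomorphic and even in $\rho$, by the symmetry $(\rho,\xi)\mapsto(-\rho,-\xi)$. Thus
\begin{equation}\label{eq:Dk}
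D_k=\Res_{c=0}\ \Delta(c)^2e^{-2s\sum1/c_l}\int_{-1}^1\frac{(1-\lambda^2)^\nu\,U(\lambda,z,c)}{\lambda-\lambda_0}\,d\lambda,
\end{equation}
where the path is the semicircle, $U$ is holomorphic near it, and
\[
\nu=\tfrac12\big(j^2+(k-j)^2-3\big)\notin\mathbb Z .
\]

We check that $U(-1,0,0)\ne0$. At this point $\zeta=\kappa(-\one',\one'')$ with $\kappa=k/R_0>1$. So $W=k(\kappa^2-1)$ and $\widetilde W=k(1-\kappa^{-2})$ are nonzero. Up to nonzero factors, what remains is the integral of $\Delta(t\xi')^2\Delta(t\xi'')^2$ over the real ellipsoid described by $t\xi$, and this is positive.

We have $y^2(1-\lambda_0^2)=R_0^2-(\sum\omega_l)(\sum\omega_l^{-1}-2s)$. So $1+\lambda_0$ is a nonvanishing holomorphic multiple of $z-\varphi(c)$, where
\[
\varphi(c)=-\tfrac12(1-\kappa^{-2})\sum c_l+O(\|c\|^2).
\]
Near the endpoint $-1$, the Cauchy integral in \eqref{eq:Dk} is a nonzero constant times $(1-\lambda_0^2)^\nu U(\lambda_0,z,c)$, plus a holomorphic function. Up to a function regular at $z=0$, we therefore have
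\[
D_k=\Res_{c=0}\ \Delta(c)^2e^{-2s\sum1/c_l}\,G(z,c)(z-\varphi(c))^\nu=z^\nu L(z).
\]
Here $G$ is holomorphic with $G(0,0)\neq0$, and $L$ is holomorphic in a punctured disc about $0$. Since $\nu\notin\mathbb Z$, it suffices to show that $L$ is not identically zero.

Write $G(z,c)e^{-2z\sum1/c_l}=\sum_pG_p(c)z^p$. The coefficient of $z^{-n}$ in $L$ is
\[
\Res_{c=0}\ \Delta(c)^2e^{-2s_k\sum1/c_l}\sum_{p\ge0}\binom\nu{n+p}(-\varphi(c))^{n+p}G_p(c).
\]
Integrate over $c_l=-2ks_ke^{i\alpha_l}/n$, and let $n\to\infty$. The ratios $(-1)^p\binom\nu{n+p}/\binom\nu n$ lie in $(0,1]$ and tend to $1$. By dominated convergence, the sum over $p$ is
\[
\binom\nu n(-\varphi)^n\Big(G(0,0)e^{-2\varphi\sum1/c_l}+o(1)\Big),
\]
uniformly in $\alpha$. With $\mu=k^{-1}\sum e^{i\alpha_l}$, the coefficient is thus a nonzero multiple of
\[
\int_{[-\pi,\pi]^k}\Delta(e^{i\alpha})^2\,\big(\mu+b_n(\alpha)/n\big)^ne^{n\bar\mu}\,a_n(\alpha)\,d\alpha ,
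\]
where $a_n$ and $b_n$ converge uniformly to continuous functions, and $\lim a_n(0)\neq0$. The modulus of $\mu e^{\bar\mu}$ is largest only at $\alpha=0$, where
\[
\log\mu+\bar\mu=1-\frac1k\sum\alpha_l^2+\frac1{2k^2}\Big(\sum\alpha_l\Big)^2+O(\|\alpha\|^3).
\]
The quadratic part is real and negative definite. By Laplace's method, the integral is asymptotic to a nonzero constant times $e^nn^{-k^2/2}$. Hence $L\not\equiv0$. This proves Proposition~\ref{prop:D} and Theorem~\ref{thm:even}.\qed

\section{Appendix: Analytic continuation of the terms}

\begin{lemma}\label{lem:large}
Let $\gamma$ be a piecewise smooth path in $\C\setminus\Ev$ which starts on the positive axis. For all large $k$, the function $T_k$ continues along $\gamma$. The continuation is holomorphic, and bounded by $C^{k^2}k^{-k^2/4}$, in a disc about the endpoint. Both $C$ and the disc are independent of $k$.
\end{lemma}

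\begin{proof}
Start with the cycle $\Sigma_k$ of Section~\ref{sec:exp}, for $N=\infty$ and $\omega=\one$. By \eqref{eq:B} and the estimates around it, for large $k$ it satisfies
\begin{equation}\label{eq:good}
\|\phi\|\le C,\qquad|\zeta_l-1|\ge ck^{-3/4},\qquad|B|\ge ck^{1/4},\qquad\operatorname{vol}\Sigma_k\le C^k .
\end{equation}
Move it by the flow $\dot\phi=\dot\gamma\;\overline{\sin\phi}/\|\sin\phi\|^2$, for which $\dot A=\dot\gamma$. By \eqref{eq:grad} the speed is bounded independently of $k$, so $\|\phi\|$ stays bounded. It follows that the field has bounded derivative, that $|\dot\zeta_l|\le C|\zeta_l-1|$, and that
\[
|\dot B|\le C\Big|\sum\cos\phi_l\,\overline{\sin\phi_l}\Big|\le C(|B|+1).
\]
By Gronwall's inequality, \eqref{eq:good} persists with new constants when $k$ is large. A further short flow reaches the level $s+A(\psi)$, for $s$ near any given point of $\gamma$ and $|\omega_l-1|\le1/k$. There $|X|\ge|B|-C\ge1$, so the cycles give the continuation. Take the residue on $|\omega_l-1|=1/k$ and estimate as for \eqref{eq:bound}.
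\end{proof}

\begin{lemma}\label{lem:fixed}
For every $k$, any germ $T_k(s;\Sigma)$ continues along every path in $\C\setminus[0,\infty)$.
\end{lemma}

\begin{proof}
Let $K\subset\C\setminus[0,\infty)$ be a compact neighborhood of the path. We claim that at each point with $A\in K$ there is a vector $V=\sum a_l\zeta_l\,\partial/\partial\zeta_l$ with $\|a\|\le C(k,K)$ and
\[
VA=\tfrac12\sum a_l(\zeta_l^{-1}-\zeta_l)=1,
\]
which is tangent to those of the hyperplanes $\zeta_l=1$ and $\sum\zeta_l=k$ that contain the point. If $\sum\zeta_l\neq k$, take $a$ proportional to $\overline{\sin\phi}$ and use \eqref{eq:grad}.

Suppose that $\sum\zeta_l=k$. Let $J=\{l:\zeta_l\ne1\}$ and $m=|J|\ge1$. We need $a$ supported on $J$, with $\sum a_l\zeta_l=0$ and $\sum a_l/\zeta_l=2$. It suffices to bound from below the distance from $(\zeta_l^{-1})_{l\in J}$ to the line spanned by $(\zeta_l)_{l\in J}$.

If there is no such bound, then along some sequence $J$ is fixed, $A\to s\in K$, and $\zeta_l^{-1}-\lambda\zeta_l\to0$ for $l\in J$, with suitable scalars $\lambda$. Since $\sum_J\zeta_l=m$ and $\sum_J\zeta_l^{-1}=m-2A$, summation gives $\lambda\to\lambda_*=1-2s/m\ne0$. Along a subsequence, each $\zeta_l$ with $l\in J$ then tends to $\pm\lambda_*^{-1/2}$. So $m\lambda_*^{1/2}$ is an integer of modulus at most $m$. This gives $\lambda_*\in[0,1]$, and hence $s\ge0$, a contradiction. The claim is proved.

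Extend each such vector to a field which is constant in the coordinates $\zeta$, and divide it by $VA$. On a small neighborhood it has the same properties. A partition of unity gives a smooth field $V$ with these properties on all of $A^{-1}(K)$. Along the flow $\dot\zeta=\dot s\,V(\zeta)$ the ratios $\dot\zeta_l/\zeta_l$ are bounded, so the flow exists for the whole path. It preserves the hyperplanes, and hence their complement. It therefore carries $\Sigma$ through a continuous family of cycles in the spaces $Z_s$.
\end{proof}

\end{document}
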